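# The fractal Burgers dichotomy from the linear maximum principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kiselev, Nazarov and Shterenberg proved that periodic solutions of $u_t+uu_x+(-\Delta)^\alpha u=0$ are global and analytic when $\alpha\ge 1/2$, and can blow up when $\alpha<1/2$. We derive this dichotomy from the fact that the linearized equation preserves positivity. Blow-up follows by inserting Oleinik's inequality into the energy identity. Critical regularity follows from the mean value property of one holomorphic function.

## 1. The theorem and its earlier proofs

Let $\Lambda=(-\partial_x^2)^{1/2}$ on $\mathbb T=\mathbb R/2\pi\mathbb Z$, and let $\alpha>0$. We consider real solutions of

$$u_t+uu_x+\Lambda^{2\alpha}u=0,\qquad u(0)=u_0. \tag{1}$$

The substitution $u\mapsto-u$ gives the sign convention of [KNS], and scaling gives any other period. By the symmetry $u\mapsto u(x-ct,t)+c$, we may and do assume that $u$ has mean zero. Integrals over $\mathbb T$ are taken with respect to $dx/2\pi$, and $\zeta$ is the Riemann zeta function. Put

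$$\|u\|_r^2=\sum_{k\ne0}|k|^{2r}|\hat u_k|^2,\qquad \sigma=\max\left(\tfrac32-2\alpha,\,0\right).$$

We use the following standard local theory. It is proved in Section 3, so that no result of [KNS] is assumed.

**Proposition 1.** *Let $u_0\in H^s$ with $s\ge\sigma$. Then (1) has a solution*
$$u\in C([0,T_*);H^s)\cap L^2_{\rm loc}([0,T_*);H^{s+\alpha}),\qquad 0<T_*\le\infty,$$
*which is smooth for $t>0$, and for $t\ge0$ if $u_0$ is smooth. It has the following properties.*

*(a) If $T_*<\infty$, then $u(t)$ leaves every compact subset of $H^\sigma$ as $t\uparrow T_*$. In particular, $\|u(t)\|_r\to\infty$ for every $r>\sigma$. Moreover $\int_0^{T_*}\|u\|_{\sigma+\alpha}^2\,dt=\infty$.*

*(b) If $\alpha\ge1/2$, then $u(t)$ is real analytic for $0<t<T_*$.*

**Theorem.**

**(A)** *Let $\alpha\ge1/2$ and $u_0\in H^s$ with $s\ge\sigma$. Then $T_*=\infty$. Thus $u\in C([0,\infty);H^s)$, and $u(t)$ is real analytic for every $t>0$.*

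**(B)** *Let $0<\alpha<1/2$, and let $u_0$ be smooth with*
$$\|u_0\|_0^2>4\zeta(2-2\alpha)\max u_0'. \tag{2}$$
*Then $T_*<\infty$. As $t\uparrow T_*$, we have $\|u(t)\|_s\to\infty$ for every $s>\frac32-2\alpha$, and $u(t)$ has no limit in $H^{3/2-2\alpha}$.*

Condition (2) holds for all large multiples of any nonzero smooth function of mean zero. Together with the uniqueness statements in Section 4, these results contain Theorems 1.1–1.4 of [KNS] and their extension to the endpoint $s=\frac32-2\alpha$. Section 4 also treats $L^p$ data.

### Earlier proofs

*Critical regularity.* The proof in [KNS] propagates a specially constructed modulus of continuity, following [KNV]; see also [DDL]. Chan and Czubak [CC] use the De Giorgi method of Caffarelli and Vasseur. Silvestre [S] uses a Hölder estimate for linear equations with bounded drift.

The shortest proofs I know use the nonlinear lower bounds for $\Lambda$ of Constantin and Vicol [CV]. That method was streamlined for the quasi-geostrophic equation by Constantin, Tarfulea and Vicol [CTV], and again in 2026 by Caselli [C]. In its streamlined form it has three steps:

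1. a quantitative lower bound for the dissipation;
2. a maximum principle in $(x,h)$ for weighted increments $u(x+h)-u(x)$;
3. a second nonlinear estimate, for the gradient.

*Blow-up.* The original proofs, in [ADV] on the line and [KNS] on the circle, use time splitting. Shorter proofs test the solution against a chosen weight and derive a Riccati inequality. They are due to Dong, Du and Li [DDL], to Dabkowski, Kiselev, Silvestre and Vicol [DKSV], and to Miller [M], who treats odd periodic solutions with a sawtooth weight.

### What is new

The contribution is the proof in Section 2, where both halves of the theorem come from one elementary lemma.

* For $\alpha=1/2$, we compare $u_t$ with $u_x$ and obtain the pointwise inequality $|\Lambda u|\le\kappa\,(2M-u_x)$ for constants $\kappa$ and $M$. Since $u_x$ and $\Lambda u$ are conjugate functions, this gives a subcritical bound at once. There is no modulus of continuity, doubling of variables, kernel estimate or iteration.
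* For $\alpha<1/2$, the proof is the single line (6). It needs no test function, no symmetry of the data and no Riccati argument. For $u_0=-A\sin x$ it gives blow-up when $A>8\zeta(2-2\alpha)$, compared with $A>8\pi^2\zeta(2-2\alpha)$ in [M].

I have not found these two arguments in the literature, but their ingredients are classical. Oleinik's inequality for (1) appears in [AA, Proposition 3.1]. Its conflict with energy conservation is the familiar source of anomalous dissipation for the inviscid equation. The linearized equation is also the starting point of [S]. Taking powers of a holomorphic function with positive real part is the device behind the theorems of Kolmogorov and M. Riesz on conjugate functions [Z, Chapter VII].

The method is one-dimensional. It does not recover the explicit quantitative bounds of [KNS, Corollary 3.5 and Theorem 5.3], which are not part of the theorem above.

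## 2. Proof of the theorem

In (A) we move the time origin slightly forward. In all cases, then, $u$ is smooth on $\mathbb T\times[0,T_*)$, and we may assume $u_0\not\equiv0$. Multiplying (1) by $u$ gives the energy identity

$$\|u_0\|_0^2=\|u(t)\|_0^2+2\int_0^t\|u\|_\alpha^2\,d\tau. \tag{3}$$

**Lemma 2.** *Let $0<\alpha\le1$ and $M>0$, and put $w=M-(1+Mt)u_x$. Each of the inequalities*
$$w\ge0,\qquad w\ge|u_t|$$
*holds for all $t<T_*$ if it holds at $t=0$.*

*Proof.* Let $Lf=f_t+(uf)_x+\Lambda^{2\alpha}f$. Differentiating (1) gives $Lu_x=Lu_t=0$. Also $L1=u_x=L(tu_x)$. Hence $L$ annihilates $w$ and $w\pm u_t$.

It remains to check that $Lf=0$ and $f(0)\ge0$ imply $f\ge0$. Fix $T<T_*$ and $\lambda>\max_{\mathbb T\times[0,T]}|u_x|$. Then $h=e^{-\lambda t}f$ satisfies
$$h_t+uh_x+\Lambda^{2\alpha}h+(\lambda+u_x)h=0 .$$
For $\alpha\le1$, the fractional Laplacian of a function is nonpositive at a global minimum. So at a negative minimum of $h$ on $\mathbb T\times[0,T]$, the first three terms would be nonpositive and the last would be negative. This is impossible. ∎

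Take $M\ge\max u_0'$ and put $m(t)=M/(1+Mt)$. The inequality $w\ge0$ is Oleinik's bound $u_x\le m(t)$. The Fourier coefficients of the nonnegative function $m-u_x$ are bounded by its mean, so

$$|k\hat u_k(t)|\le m(t). \tag{4}$$

Consequently

$$\|u(t)\|_r^2\le2\zeta(2-2r)\,m(t)^2\qquad\text{for every } r<\tfrac12. \tag{5}$$

### Blow-up for $\alpha<1/2$

Take $M=\max u_0'$. Note that $m(t)\le1/t$ and $\int_0^\infty m^2\,dt=M$. Inserting (5) into (3) gives

$$\|u_0\|_0^2\le\frac{2\zeta(2)}{t^2}+4\zeta(2-2\alpha)M\qquad(0<t<T_*). \tag{6}$$

Under (2), this fails for large $t$. Hence $T_*<\infty$, and Proposition 1(a) gives the rest of (B). ∎

### Regularity for $\alpha=1/2$

Suppose $T_*<\infty$. Let $M$ be the maximum of $u_x+|u_t|$ at $t=0$, so that both inequalities of Lemma 2 hold. Put $\rho=2M-u_x$.

Since $u_x\le M$, we have $\rho>0$ and $|u_x|\le\rho$. Since $u$ is also periodic and vanishes somewhere, $|u|\le2\pi M$. Finally, $|u_t|\le w\le(1+Mt)\rho$. The equation therefore gives

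$$|\Lambda u|=|u_t+uu_x|\le\kappa\rho,\qquad \kappa=1+MT_*+2\pi M. \tag{7}$$

For fixed $t$, the function
$$F(z)=2M-2i\sum_{k\ge1}k\hat u_kz^k$$
is holomorphic in the unit disc and continuous on its closure. Its boundary values are $\rho-i\Lambda u$. Thus $\operatorname{Re}F>0$ on the closed disc, and the principal powers $F^p$ are holomorphic.

By (7), $|\arg F|\le\theta:=\arctan\kappa<\pi/2$ on the circle. Choose $p\in(1,2)$ with $p\theta<\pi/2$. Since $|u_x|\le\rho\le|F|$, the mean value property gives

$$\cos(p\theta)\int|u_x|^p\le\int\operatorname{Re}\big(F(e^{ix})^p\big)=F(0)^p=(2M)^p. \tag{8}$$

So $u$ is bounded in $W^{1,p}$ on $[0,T_*)$. By Sobolev embedding it is bounded in $H^{3/2-1/p}$. Since $\frac32-\frac1p>\frac12=\sigma$, this contradicts Proposition 1(a). ∎

### Regularity for $\alpha>1/2$

If $\alpha\le1$, then $\sigma<1/2$, and (5) bounds $\|u\|_r$ for $\sigma<r<1/2$. If $\alpha>1$, then $\sigma=0$, and (3) bounds $\int_0^{T_*}\|u\|_{\sigma+\alpha}^2\,dt$. In both cases Proposition 1(a) gives $T_*=\infty$.

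For all $\alpha\ge1/2$, analyticity follows from Proposition 1(b). This proves (A). ∎

## 3. Proof of the local theory

The methods here are standard. We use Fourier symmetrization, as in [KNS], and the exponential weights of Foias and Temam [FT].

### A weighted energy inequality

Let $u$ be a smooth solution of (1), or a solution of the Galerkin system
$$u_t+P_N(uu_x)+\Lambda^{2\alpha}u=0,\qquad u(0)=P_Nu_0,$$
where $P_N$ projects onto the frequencies $|k|\le N$. Galerkin solutions are global because their $L^2$ norm does not increase.

Let $W$ be a positive, nondecreasing, locally Lipschitz weight on $[1,\infty)$ with at most polynomial growth. For $k\neq0$, put
$$V_k=W(|k|)|\hat u_k|,\qquad G(k)=kW(|k|)^2,$$
and let
$$Y=\sum_{k\ne0} V_k^2,\qquad D=\sum_{k\ne0}|k|^{2\alpha}V_k^2 .$$
Differentiating $Y$ and symmetrizing the cubic term gives
$$Y'+2D=\frac i3\sum_{a+b+c=0}\big(G(a)+G(b)+G(c)\big)\hat u_a\hat u_b\hat u_c ,$$
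where $a,b,c$ are nonzero. Up to order and overall sign, every such triple is $(a,b,-a-b)$ with $1\le a\le b$. Since $W$ is nondecreasing,
$$0\le G(a+b)-G(a)-G(b)\le G(a+b)-G(b).$$
Hence

$$Y'+2D\le4\sum_{1\le a\le b}a\Big(\sup_{[b,a+b]}G'\Big)|\hat u_a\hat u_b\hat u_{a+b}|. \tag{9}$$

Suppose now that $\xi W'(\xi)\le RW(\xi)$. Then $G'\le(1+2R)2^RW(b)W(a+b)$ on $[b,a+b]$. So the right side of (9) is at most a constant times
$$\begin{aligned}
\sum_{a\le b}a|\hat u_a|V_bV_{a+b}
&\le\Big(\sum_{a\le b}a^{3-2\alpha}|\hat u_a|^2V_{a+b}^2\Big)^{1/2}\Big(\sum_{a\le b}a^{2\alpha-1}V_b^2\Big)^{1/2}\\
&\le C\|u\|_{3/2-\alpha}\,Y^{1/2}D^{1/2}.
\end{aligned}$$
Since $\frac32-\alpha\le\sigma+\alpha$, Young's inequality gives

$$Y'+D\le C(\alpha,R)\,g\,Y,\qquad g:=\|u\|_{\sigma+\alpha}^2. \tag{10}$$

### Existence

Apply (10) to the Galerkin solutions with
$$W(\xi)=\xi^\sigma\min(1,\xi/K)^\alpha,\qquad K\ge1.$$
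The constant in (10), call it $C_0$, is independent of $K$ and $N$. Splitting frequencies at $K$ gives $g\le K^{2\alpha}Y+D$. Therefore, as long as $Y\le1/(2C_0)$,
$$Y'+\tfrac12g\le K^{2\alpha}Y .$$

Put $\varepsilon_K=\sum W(|k|)^2|\hat u_{0,k}|^2$. As $K\to\infty$, $\varepsilon_K\to0$ uniformly for $u_0$ in a compact subset of $H^\sigma$. Choose $K$ with $6C_0\varepsilon_K\le1$, and let $T=K^{-2\alpha}$. Gronwall's lemma and continuity give
$$Y(t)+\tfrac12\int_0^tg\le e\,\varepsilon_K<\frac1{2C_0}\qquad(0\le t\le T).$$
Now (10) with $W(\xi)=\xi^r$, $r\ge0$, gives

$$\|u(t)\|_r^2+\int_\tau^t\|u\|_{r+\alpha}^2\le e^{C_r\varepsilon_K}\|u(\tau)\|_r^2\qquad(0\le\tau\le t\le T). \tag{11}$$

For $r=s$, this bounds the Galerkin solutions in $L^\infty H^s\cap L^2H^{s+\alpha}$. So any given interval $(0,\tau)$ contains a time at which the $H^{s+\alpha}$ norm is bounded independently of $N$. Restart (11) there with $r=s+\alpha$, and repeat. This bounds every Sobolev norm on $[\tau,T]$ for each $\tau>0$. If $u_0$ is smooth, (11) gives these bounds on $[0,T]$ directly.

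The equation bounds $u_t$ in $L^\infty(0,T;H^{-2-2\alpha})$. By Arzelà–Ascoli, a subsequence converges to a solution of (1) with the stated smoothness, which lies in $L^2H^{s+\alpha}$ and is weakly continuous in $H^s$. Since $K$ can be taken arbitrarily large in (11),
$$\limsup_{t\to0}\|u(t)\|_s\le\|u_0\|_s .$$
Hence $u(t)\to u_0$ strongly in $H^s$.

### Continuation

The difference $f=v-u$ of two smooth solutions satisfies

$$\frac d{dt}\|f\|_0^2+2\|f\|_\alpha^2=-\int u_xf^2 . \tag{12}$$

So smooth solutions are unique, and $u$ extends to a maximal smooth solution on $(0,T_*)$.

The existence time $T$ above is uniform on compact subsets of $H^\sigma$. If $T_*<\infty$, then $u(t)$ must therefore leave each such set. Bounded subsets of $H^r$ are precompact in $H^\sigma$ for $r>\sigma$, so $\|u(t)\|_r\to\infty$. By (10) with $W(\xi)=\xi^r$, this forces $\int_0^{T_*}g=\infty$. This proves (a).

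### Analyticity

Let $\alpha\ge1/2$. Move the time origin to a time at which $u$ is smooth and $\|u\|_2\le B$, where $B>0$. Apply (9) to $u$ with
$$W(\xi)=\xi^2e^{t\min(\xi,n)/2},\qquad n\in\mathbb N.$$
The time dependence of $W$ adds at most $\sum|k|V_k^2\le D$ to $Y'$. Also $\xi W'/W\le2+t\xi/2$, and $W(a+b)\le4a^{-2}W(a)W(b)$ for $a\le b$. Thus
$$Y'+D\le C\sum_{a\le b}\frac{V_a}{a}(1+tb)V_bV_{a+b}\le C_1Y^{1/2}(Y+tD),$$
by Cauchy–Schwarz in $b$ and then in $a$. The constant $C_1$ is independent of $n$.

While $Y\le4B^2$ and $t\le1/(2C_1B)$, we get $Y'\le2C_1BY$, and hence $Y\le eB^2<4B^2$. By continuity this bound holds for all $t\le 1/(2C_1B)$ in the interval of existence. Letting $n\to\infty$ gives
$$|\hat u_k(t)|\le2Be^{-|k|t/2},$$
so $u(t)$ is analytic at these positive times. Since $\|u\|_2$ is locally bounded on $(0,T_*)$, we can start just before any prescribed positive time. This proves (b). ∎

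## 4. Complements

This section is not needed for the Theorem. It recovers the uniqueness classes of [KNS] and their existence result for rough data.

**Proposition 3.** *Let $u$ be as in Proposition 1. Let $v$ be a weak solution on $[0,T]$, $T<T_*$, with the same datum. Then $v=u$ in each of the following cases:*

*(i) $\alpha\le\frac12$ and $v\in C([0,T];L^2)\cap L^{3/(2\delta)}(0,T;H^\delta)$ for some $\delta\in(\frac12,1]$;*

*(ii) $\alpha>\frac12$, $s>\frac32-2\alpha$, $s\ge0$, and $v\in C([0,T];H^s)$.*

*Proof.* Put $f=v-u$.

(i) We follow the energy argument of [KNS]. The space $X=H^{1/2}\cap L^\infty$ is an algebra, and
$$\|v\|_X\le C\|v\|_0^{1-1/(2\delta)}\|v\|_\delta^{1/(2\delta)}.$$
So $v\in L^3X$. Likewise $u\in L^3X$, because $u\in L^\infty L^2\cap L^2H^1$. Hence $f\in L^3H^{1/2}$ and $f_t\in L^{3/2}H^{-1/2}$, and we may pair the equation for $f$ with $f$.

This gives (12) for almost every $t$; the integrations by parts are justified by approximating $f(t)$ in $H^\delta$. By the Hölder and Sobolev inequalities,
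$$\Big|\int u_xf^2\Big|\le\|u_x\|_{L^{1/\alpha}}\|f\|_{L^{2/(1-\alpha)}}^2\le C\|u\|_{3/2-\alpha}\|f\|_0\|f\|_\alpha .$$
Since $u\in L^2H^{3/2-\alpha}$, Young's inequality and Gronwall's lemma give $f=0$.

(ii) We may assume $s<1/2$. Multiplication maps $H^s\times L^2$ into $H^{s-1/2-\epsilon}$ for every $\epsilon>0$. Duhamel's formula for $f_t+\Lambda^{2\alpha}f=-\frac12((u+v)f)_x$ therefore gives
$$\|f(t)\|_0\le C\int_0^t(t-\tau)^{-\gamma}\|f(\tau)\|_0\,d\tau,\qquad\gamma=\frac{3/2-s+\epsilon}{2\alpha}.$$
For small $\epsilon$ we have $\gamma<1$, so $f=0$. ∎

**Corollary 4.** *Let $\alpha=1/2$ and $u_0\in L^p$ with $1\le p<\infty$. There is exactly one global solution that is smooth for $t>0$ and tends to $u_0$ in $L^p$ as $t\to0$. It is real analytic in $x$ for every $t>0$.*

*Proof.* The kernel of $\Lambda$ is symmetric and of one sign, so $\int\varphi(f)\Lambda f\ge0$ for nondecreasing $\varphi$. This gives two standard facts about smooth solutions. Multiplying (1) by $|u|^{p-1}\operatorname{sgn}u$ shows that $\|u\|_{L^p}$ does not increase. Multiplying the equation for $u-v$ by $\operatorname{sgn}(u-v)$ shows that $\|u-v\|_{L^1}$ does not increase. The second fact gives uniqueness.

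Let $u^n$ be the global solutions with mollified data. By the $L^1$ contraction, they converge in $C([0,\infty);L^1)$ to some $u$ with $u(0)=u_0$. By (3) and (5),
$$\int_\tau^\infty\|u^n\|_{1/2}^2\,dt\le\zeta(2)\tau^{-2}\qquad(\tau>0).$$
By Fatou's lemma, $u(t_0)\in H^{1/2}$ for almost every $t_0>0$.

For such a $t_0$, part (A) provides a global analytic solution $v$ starting from $u(t_0)$ at time $t_0$. For $t\ge t_0$,
$$\|u^n(t)-v(t)\|_{L^1}\le\|u^n(t_0)-u(t_0)\|_{L^1}\to0 .$$
So $u=v$ after time $t_0$. As $t_0$ can be arbitrarily small, $u$ is a smooth solution, analytic in $x$, for all $t>0$.

Finally, $u(t)\to u_0$ in $L^1$ and $\|u(t)\|_{L^p}\le\|u_0\|_{L^p}$. For $p>1$, this gives weak convergence in $L^p$, and then strong convergence by uniform convexity. ∎
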